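\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\dl}{\log_{\delta}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
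\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\core}{core}
\def\ind{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\title{The Galois groups that force a fibration to split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a definable fibration whose fibers are internal to a pure algebraically closed field, such as the constants of a differentially closed field. Under a weak orthogonality hypothesis, Eagles and Jimenez showed that almost internality of the total space forces almost splitting when the binding group of the base is linear nilpotent and that of the fibers is diagonalizable. We determine, in characteristic zero and up to isogeny, all pairs of algebraic groups for which such a statement holds. We do this both with and without weak orthogonality, and the base need not be internal. Every excluded pair is realized by a non-split system of algebraic differential equations.
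\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A system of algebraic differential equations is often built in two stages. One first takes a solution $b$ of a system over a differential field $F$, and then solves a second system with coefficients in $F\langle b\rangle$. A typical second stage is
\[ \dl(x)=\alpha, \qquad \alpha\in \Lie(L)(F\langle b\rangle), \tag{$*$}\label{eq: log}\]
where $L$ is an algebraic group over the constants and $\dl(x)=\delta(x)x^{-1}$ is Kolchin's logarithmic derivative. Even if both stages are internal to the constants, the whole system need not be. The obvious way for it to be internal is that an algebraic change of variables removes $b$ from the second stage. This article is about when that is the only way.

The problem makes sense in any $\omega$-stable theory eliminating imaginaries. Fix an algebraically closed set $A$ and an $A$-definable pure algebraically closed field $\calC$. A \emph{fibration} will be an $A$-definable map $f:p\to q$ between complete types over $A$ whose fibers $\tp(a/Af(a))$ are stationary and almost $\calC$-internal. Let $a\models p$ and $b=f(a)$. Following \cite{JJP} and \cite{EJ}, one says that:
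\begin{itemize}
\item $f$ is \emph{uniformly almost $\calC$-internal} if $a\in\acl(Abe\,\calC)$ for some $e\ind_A a$,
\item $f$ \emph{almost splits} if $\acl(Aa)=\acl(Abr)$ for some $r\ind_A b$ with $\tp(r/A)$ almost $\calC$-internal.
\end{itemize}
The second property implies the first. When $q$ is almost $\calC$-internal, the first is equivalent to almost $\calC$-internality of $p$ \cite[Fact 3.4]{EJ}.

Two connected algebraic groups are attached to $f$, each up to isogeny (see Subsection \ref{sub: groups}). The \emph{fiber group} $L$ is the connected binding group of a fiber. The \emph{base group} $Q$ is the binding group of the largest $\calC$-internal quotient of $q$, hence of $q$ itself if $q$ is internal.

\begin{question}\label{qu}
For which pairs $(Q,L)$ does uniform almost internality imply almost splitting?
\end{question}

Jin and Moosa \cite{JM} studied pullbacks of first order equations under the usual logarithmic derivative, where $L\leq G_m$. Kumbhakar and Srinivasan \cite{KS} have since determined exactly which internal equations $\delta(y)=h(y)$ have an almost internal pullback. Jaoui, Jimenez and Pillay \cite[Section 3]{JJP} proved the implication for all fibers when $q$ is orthogonal to $\calC$. The closest result to ours is the main theorem of Eagles and Jimenez \cite[Theorem A]{EJ}. It gives the implication when $p$ is weakly $\calC$-orthogonal, $q$ is internal with linear nilpotent binding group, and the fibers have diagonalizable binding groups. They expect that nilpotent can be weakened to solvable. On the negative side, Jin \cite[Example 5.29]{Jin} has a counterexample with $Q=L=G_a$, and \cite[Theorem C]{EJ} gives one with $Q$ an elliptic curve and $L=G_m$.

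We answer Question \ref{qu} completely in characteristic zero. For a connected algebraic group $G$, write $G_{\aff}$ for its largest connected linear subgroup, $R_u(G)$ for the unipotent radical of $G_{\aff}$, and $Z(G)$ for its center. A \emph{simple factor} of $G$ is an adjoint simple quotient. The group $G$ is \emph{anti-affine} if all its regular functions are constant.

\begin{mainthm}\label{thm: A}
Assume that $\calC$ has characteristic zero. Let $f:p\to q$ be a fibration with $q$ weakly $\calC$-orthogonal. Suppose that its base group $Q$ and fiber group $L$ satisfy:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item if $R_u(L)\neq 1$, then $Q$ is anti-affine,
\item if $Z(L)$ contains a copy of $G_m$, then $Q$ is linear and solvable,
\item if $Z(L)$ contains a copy of $G_a$, then $\dim R_u(Q)=\dim Q/Q_{\aff}$,
\item no simple factor of $L$ is isogenous to a proper subgroup of a simple factor of $Q$.
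\end{enumerate}
Then $f$ is uniformly almost $\calC$-internal if and only if it almost splits.

Conversely, let $Q$ and $L$ be connected algebraic groups in characteristic zero violating one of these conditions. Then in $\mathrm{DCF}_0$, over a suitable algebraically closed differential field, there is a fibration $f:p\to q$ with base group $Q$ and fiber group $L$ that does not almost split, although $p$ is internal and weakly orthogonal to the constants.
\end{mainthm}

For instance, a linear solvable base group allows every reductive fiber group. The fiber group $\mathrm{PGL}_2$ is allowed exactly when all simple factors of $Q$ have rank one. The fiber group $G_a$ is allowed over the universal vector extension of an abelian variety, but over no non-trivial linear group or abelian variety.

Weak orthogonality is the only hypothesis on the types left in Theorem \ref{thm: A}. Removing it changes the answer, and a short list of semisimple groups appears.

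\begin{mainthm}\label{thm: B}
Assume that $\calC$ has characteristic zero. Let $f:p\to q$ be any fibration whose base group $Q$ and fiber group $L$ satisfy \textup{(S2)}, \textup{(S4)} and:
\begin{enumerate}[label=\textup{(S\arabic*)},start=5]
\item $R_u(L)=1$, and the Lie algebra of $[L,L]$ is a (possibly empty) product of copies of $\fsl_2$, $\fsl_3$ and $\fsp_4$, of total rank at most $3$.
\end{enumerate}
Then $f$ is uniformly almost $\calC$-internal if and only if it almost splits.

Conversely, if connected algebraic groups $Q$ and $L$ in characteristic zero violate \textup{(S2)}, \textup{(S4)} or \textup{(S5)}, they are the base and fiber groups of a fibration $f:p\to q$ in $\mathrm{DCF}_0$ that does not almost split, although $p$ is internal to the constants.
\end{mainthm}

For semi-abelian fiber groups, the positive half needs no assumption on the characteristic.

\begin{mainthm}\label{thm: C}
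In any characteristic, let $f$ be a fibration whose fiber group $L$ is a semi-abelian variety. Assume that the base group is linear solvable, or that $L$ is an abelian variety. Then $f$ is uniformly almost $\calC$-internal if and only if it almost splits.
\end{mainthm}

The case where $L$ is a torus and $q$ is internal contains \cite[Theorem A]{EJ} and its expected solvable version, with weak orthogonality removed. For equations of the form \eqref{eq: log} with Galois group $L$, we also show that the splitting in Theorem \ref{thm: A} is given by a gauge transformation (Theorem \ref{thm: gauge}). We do not obtain the full classification in positive characteristic.

The idea of reading splitting off a Galois group comes from \cite{JM} and \cite{EJ}, and the Chevalley and Rosenlicht decompositions were applied to binding groups by Jaoui and Moosa \cite{JaM}. In place of the groupoids of \cite{EJ}, we use the algebraic group acting on the right of a fundamental system, as in \cite{LSP}. All of its subgroups over $A$ give definable quotients, whether or not they are normal.

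Section \ref{sec: prel} sets up this Galois theory and finds the semisimple groups whose connected subgroups have no moduli, which explains (S5). Section \ref{sec: split} gives an exact group-theoretic criterion for almost splitting and proves the positive statements. Section \ref{sec: dcf} contains the counterexamples and the application to \eqref{eq: log}.

\section{Preliminaries}\label{sec: prel}

\subsection{Internal types and torsors}

We work in a monster model $\calU$, with $A$ and $\calC$ as above, and refer to \cite{GST} for stability theory. Tuples are finite. Algebraic groups are identified with their $\calC$-points, and their subgroups are understood to be closed. Recall that type-definable subgroups are closed. In positive characteristic, homomorphisms and isogenies are taken in the definable sense.

For a small set $X$, put $\calC_X=\acl(AX)\cap\calC$, and let $\Gamma_X$ be the group of automorphisms of $\calU$ fixing $A\cup X\cup\calC$ pointwise. We write $k=A\cap\calC$ and $\Gamma=\Gamma_\emptyset$. By purity, an $AX$-definable subset of $\calC^n$ is constructible over $\calC_X$. The following is standard.

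\begin{fact}\label{fact: basic}
Let $B\supseteq A$ be small and algebraically closed.
\begin{enumerate}[(a)]
\item A tuple lies in $\dcl(AX\calC)$, resp.\ $\acl(AX\calC)$, if and only if its $\Gamma_X$-orbit is a point, resp.\ finite.
\item $B\ind_{A\calC_B}\calC$. Consequently, if $x\in\acl(AX\calC)$, then $x\in\acl(AX\calC_{Xx})$.
\item $\tp(x/B)$ is weakly $\calC$-orthogonal if and only if $\calC_{Bx}=\calC_B$. In that case $\Gamma_B$ is transitive on its realizations.
\item Isolated types over $B$ are weakly $\calC$-orthogonal. Hence every non-empty $B$-definable set contains some $x$ with $\calC_{Bx}=\calC_B$.
\end{enumerate}
\end{fact}

\begin{definition}
A \emph{Galois torsor} is a pair $(G,P)$, where $G$ is a connected algebraic group over $k$ and $P$ is an $A$-definable right principal homogeneous $G$-space on which $\Gamma$ acts transitively.
\end{definition}

Let $(G,P)$ be a Galois torsor and $u\in P$. The set $D=\dcl(Au\,\calC)$ does not depend on $u$. It is therefore $\Aut_A(\calU)$-invariant, and its tuples have $\calC$-internal types over $A$. The formula $\sigma(u)=u\rho_u(\sigma)$ defines a surjective homomorphism $\rho_u:\Gamma\to G$ with kernel $\Gamma_u$, through which $G$ acts on $D$. The stabilizer of $x\in D$ is
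\[G_x=G_x^u=\rho_u(\Gamma_x).\]
If $x=h(u,c)$ with $h$ an $A$-definable function and $c$ in $\calC$, then $G_x=\{g: h(ug,c)=x\}$, so $G_x$ is closed. For $g\in G$ and $\tau\in\Aut_A(\calU)$, we have
\begin{equation}\label{eq: conj}
G_x^{ug}=g^{-1}G_x^ug \qquad\text{and}\qquad \tau(G_x^u)=G_{\tau(x)}^{\tau(u)}.
\end{equation}
In particular $G_x$ is defined over $\calC_{ux}$. For $S\leq G$, we identify the set $uS$ with its code. This is an element of $D$ with stabilizer $S$.

\begin{lemma}\label{lem: torsor}
\begin{enumerate}[(a)]
\item If $\tp(x/A)$ is $\calC$-internal, then $x\in D$ for some Galois torsor.
\item For any Galois torsor, each $r\in\acl(D)$ is interalgebraic over $A$ with a tuple from $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Using a fundamental system of solutions and compactness, we find an $A$-definable set $X\ni x$ and an $A$-definable function $h$ such that $X\subseteq h(u,\calC^n)$ for some $u\in X^m$. Choose such a $u$ with isolated type over $A$, and let $P$ be the set of realizations of this type. Then $P\subseteq\dcl(Au\,\calC)$ and $\Gamma$ is transitive on $P$. By \cite[Theorem 2.3(ii)]{LSP} and its proof, $P$ is an $A$-definable right principal homogeneous space for an $A$-definable group $G\subseteq\dcl(A\calC)$. By purity, we may take $G$ to be an algebraic group over $k$. The points of the finite set $P/G^\circ$ lie in $A$ and are conjugate under $\Gamma$, so $G$ is connected.

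(b) Let $r'$ be the code of the finite set $\Gamma_u\cdot r$. Then $r'\in D$ and $r\in\acl(r')$. As $\Gamma_u$ is the pointwise stabilizer of $D$, it is normal in $\Aut_A(\calU)$. So every automorphism fixing $Ar$ fixes $r'$, that is, $r'\in\dcl(Ar)$.
\end{proof}

\begin{lemma}\label{lem: K}
Let $(G,P)$ be a Galois torsor, let $B\supseteq A$ be small and algebraically closed, and let $u\in P$ satisfy $\calC_{Bu}=\calC_B$. Then $K=\rho_u(\Gamma_B)$ is a connected subgroup defined over $\calC_B$, and $uK$ is the $B$-definable set of realizations of $\tp(u/B)$. If $b_0\in B\cap D$ and $D\ind_{Ab_0}B$, then $K=G_{b_0}^\circ$.
\end{lemma}

\begin{proof}
By Fact \ref{fact: basic}(c), $K=\{g: ug\equiv_Bu\}$. This subgroup is type-definable over $Bu$, hence closed and defined over $\calC_B$. The set $uK$ is definable and $B$-invariant, so it is $B$-definable. The points of the finite set $uK/K^\circ$ lie in $B$ and are conjugate over $B$, so $K$ is connected.

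For the last claim, clearly $K\leq G_{b_0}$. Let $B_0=\acl(Ab_0)$. If $\sigma\in\Gamma_{B_0}$, then $u$ and $\sigma(u)$ are both independent from $B$ over $B_0$, so $\sigma(u)\equiv_Bu$ by stationarity. Thus $K$ contains $\rho_u(\Gamma_{B_0})$, which has small index in $G_{b_0}$. Being closed, $K$ has finite index in $G_{b_0}$.
\end{proof}

In the situation of the lemma, the binding group of $\tp(x/B)$, for $x\in D$, is the quotient of $K$ by the kernel of its action on the realizations of that type.

\subsection{Chevalley and Rosenlicht decompositions}

Here groups are over an algebraically closed field. We take the following from \cite{Br1,Br2}.

\begin{fact}\label{fact: groups}
Let $G$ be a connected algebraic group.
\begin{enumerate}[(a)]
\item $G/G_{\aff}$ is an abelian variety. There is a largest anti-affine subgroup $G_{\ant}$. It is connected and central, $G/G_{\ant}$ is linear, and $G=G_{\aff}G_{\ant}$. A surjective homomorphism $G\to G'$ maps $G_{\aff}$ onto $G'_{\aff}$ and $G_{\ant}$ onto $G'_{\ant}$.
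\item If $E\leq G$ is an abelian variety, there is a connected normal subgroup $G'$ with $G=EG'$ and $E\cap G'$ finite.
\item If $G$ is anti-affine and $Z$ is commutative, then $\Hom(G,Z)$ is finitely generated.
\end{enumerate}
\end{fact}

By (a), if $R_u(G)=1$, then $G=[G,G]Z(G)^\circ$ with $[G,G]$ semisimple and $Z(G)^\circ$ semi-abelian. By rigidity, a semi-abelian variety has countably many connected subgroups. Such a $G$ therefore has countably many connected normal subgroups.

We write $\Ext$ for commutative extensions, and use the long exact sequences of \cite[Chapter VII]{Serre}. We also use that, for an abelian variety $X$, the group $\Ext(X,G_m)$ is the group of points of the dual variety, and $\Ext(X,G_a)$ is a vector space of dimension $\dim X$. Let $Q$ be anti-affine in characteristic zero. Since $\Hom(Q,G_a)$ and $\Ext(Q_{\aff},G_a)$ vanish, the sequence
\begin{equation}\label{eq: ext}
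0\to\Hom(Q_{\aff},G_a)\to\Ext(Q/Q_{\aff},G_a)\to\Ext(Q,G_a)\to0
\end{equation}
is exact. So for anti-affine $Q$, the equality in (S3) says that $\Ext(Q,G_a)=0$.

Conditions (S1)--(S5) are invariant under isogeny and under extension of the ground field. We write $\core_G(K)$ for the intersection of the $G$-conjugates of $K$.

\subsection{Subgroups without moduli}

In this subsection the characteristic is zero. The subalgebras of the rank two semisimple Lie algebras are known, see \cite{DR}. We need less information but in all ranks, so we argue directly.

\begin{proposition}\label{prop: moduli}
Let $L$ be a connected algebraic group over $k$ with $R_u(L)=1$.
\begin{enumerate}[(a)]
\item If $L$ satisfies \textup{(S5)}, it has countably many conjugacy classes of connected subgroups.
\item Otherwise, there is a $k$-definable family $(H_c)$ of unipotent subgroups of $L$, indexed by an irreducible variety, such that $H_c$ and $H_{c'}$ are not conjugate when $c,c'$ are independent generic points over $k$.
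\end{enumerate}
\end{proposition}

\begin{proof}
Unipotent subgroups of $L$ correspond to \emph{nil} subalgebras of $\fg=\Lie([L,L])$, meaning those consisting of nilpotent elements. For the semisimple algebra under consideration, let $\fu$ be the nilradical of a Borel subalgebra, and $T\ltimes U$ the corresponding Borel subgroup. Every nil subalgebra is conjugate into $\fu$.

(a) Call $(\fs,\fs')$ a \emph{step} if $\fs$ is nil and $\fs'$ is a subalgebra of codimension one, that is, a hyperplane containing $[\fs,\fs]$. Every subalgebra of $\fu$ is reached from $\fu$ by a sequence of steps. We claim that $\fh=\fsl_2\times\fsl_2$, $\fsl_3$ and $\fsp_4$ each have finitely many conjugacy classes of steps, and hence of nil subalgebras. We descend from $\fu$, and can stop on reaching a line.

Let $x,y$ be simple root vectors. Up to $T$, the steps starting at $\fu$ end at $\fs_v=\langle v\rangle+[\fu,\fu]$ with $v\in\{x,y,x+y\}$. This settles $\fsl_2\times\fsl_2$. In $\fsl_3$, put $z=[x,y]$. Then $U$ normalizes $\fs_v=\langle v,z\rangle$ and is transitive on its lines other than $\langle z\rangle$, which settles $\fsl_3$.

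In $\fsp_4$, let $x$ belong to the short root. Then $\fu=\langle x,y,z,w\rangle$, where $[x,y]=z$, $[x,z]=w$, and the other pairs of basis vectors commute. The algebra $\fs_y=\langle y,z,w\rangle$ is the abelian nilradical of a parabolic subalgebra, and the $\mathrm{SL}_2$ in the Levi subgroup acts on it as on binary quadratic forms. This action has finitely many orbits on flags, distinguished by the position of a point and a line relative to a conic. This covers all steps inside $\fs_y$. For $v=x$ or $x+y$, the steps starting at $\fs_v$ end at $\langle z,w\rangle\subset\fs_y$ or at some $\langle v+\mu z,w\rangle$. The root group of $y$ normalizes $\fs_v$ and is transitive on the latter planes. Finally, the root group of $z$ normalizes $\langle v,w\rangle$ and is transitive on its lines other than $\langle w\rangle$. The claim follows.

A nil subalgebra of $\fsl_2\times\fh$ is conjugate into $\langle e\rangle\times\fh$, where $e\in\fsl_2$ is a fixed non-zero nilpotent. If $\fs$ is its projection to $\fh$, it is then $\langle e\rangle\times\fs$, or $0\times\fs$, or the graph of a non-zero homomorphism $\lambda:\fs\to\langle e\rangle$. A torus of $\mathrm{SL}_2$ rescales $\lambda$, so the class of the graph depends only on that of the step $(\fs,\ker\lambda)$. Under (S5), $\fg$ is a direct factor of one of the three algebras $\fsl_2\times\fh$. So $L$ has finitely many classes of unipotent subgroups.

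By Fact \ref{fact: groups}(a) and the Levi decomposition, a connected subgroup of $L$ has the form $S=RS_1T_1S_{\ant}$, where $R=R_u(S)$, the group $S_1$ is semisimple, and $T_1$ is a torus centralizing $S_1$. There are countably many choices for $S_{\ant}\leq Z(L)^\circ$, and finitely many for $R$ up to conjugacy. Fix $R$, and let $N$ be its normalizer in $L_{\aff}$. A linear algebraic group has finitely many conjugacy classes of connected semisimple subgroups \cite{Ri}, so there are finitely many choices for $S_1$ up to $N$. With $S_1$ fixed too, $T_1$ is conjugate under the centralizer $C_N(S_1)$ into a fixed maximal torus of $C_N(S_1)$, which has countably many subtori.

(b) Let $n$ be the rank of $\fg$. As (S5) fails, either $n\geq4$, or $\fg$ is simple of rank $3$, or $\fg$ has a factor of type $G_2$.

Grade $\fu=\bigoplus\fu_i$ by height. In the first case, take the subalgebras $X\oplus\fu_{\geq2}$ with $X\subset\fu_1$ a plane. They form a family of dimension $2(n-2)\geq n$. In the second case $\dim\fu_2=2$, and we take the subalgebras $X\oplus Y\oplus\fu_{\geq3}$ with $X\subset\fu_1$ and $Y\subset\fu_2$ lines. They form a family of dimension $3=n$.

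In both cases a generic member contains a regular nilpotent element, so it lies in only one Borel subalgebra. An element of $[L,L]$ conjugating two generic members thus belongs to $TU$. Our subalgebras are graded, and $U$ does not change the graded space associated to a subspace of $\fu$. So the two members are conjugate under $T$. But the grading cocharacter fixes every member, so $T$-orbits have dimension at most $n-1$. Hence independent generic members are not conjugate.

In the last case we may assume that $\fg$ has type $G_2$. The normalizer of the highest root line $\fg_2$ is a parabolic subgroup with Levi subgroup $\mathrm{GL}_2$ and nilradical $\fg_1\oplus\fg_2$. Here $\fg_1$ is irreducible of dimension $4$, and the bracket is a symplectic form on it. Take the four-dimensional family of subalgebras $X\oplus\fg_2$, with $X\subset\fg_1$ a plane. A generic member has derived algebra $\fg_2$, so an element conjugating two of them lies in the parabolic subgroup. That subgroup acts on the family through $\mathrm{PGL}_2$, which has dimension $3$.
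\end{proof}

\section{Splitting}\label{sec: split}

\subsection{The two groups of a fibration}\label{sub: groups}

Fix a fibration $f:p\to q$ and $a\models p$. Put $b=f(a)$ and $B=\acl(Ab)$. The first part of the next lemma is the existence of the $\calC$-reduction (see \cite{MP}), and the second is from \cite[Section 3]{JJP}.

\begin{lemma}\label{lem: reduction}
\begin{enumerate}[(a)]
\item There is $b_0\in B$ with $\tp(b_0/A)$ $\calC$-internal such that $x\ind_{Ab_0}B$ whenever $\tp(x/A)$ is $\calC$-internal. It is unique up to interalgebraicity over $A$.
\item If $f$ is uniformly almost $\calC$-internal, then $a$ is interalgebraic over $B$ with some $a_0$ such that $\tp(a_0/A)$ is $\calC$-internal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $I$ be the set of tuples from $B$ with $\calC$-internal type over $A$. By superstability $b\ind_{Ab_0}I$ for some $b_0\in I$, and then $I\subseteq\acl(Ab_0)$. If $\tp(x/A)$ is internal, the canonical base of $\tp(x/B)$ is definable over realizations of $\tp(x/A)$, so it belongs to $I$. This gives the independence. Uniqueness follows by applying it to any other choice of $b_0$.

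(b) Let $a\in\acl(Abec)$ with $e\ind_Aa$ and $c$ in $\calC$. Let $a_0\in\acl(Aa)$ be the canonical base of $\tp(ec/\acl(Aa))$. Then $ec\ind_{Aa_0}a$, so $a\in\acl(Aba_0)$. Moreover $a_0$ is definable over a Morley sequence $(e_ic_i)$ of that type, and $(e_i)\ind_Aa_0$. So $\tp(a_0/A)$ is internal.
\end{proof}

The \emph{base group} $Q$ is the binding group of $\tp(b_0/A)$. The \emph{fiber group} $L$ is the binding group of any $\calC$-internal type over $B$ interalgebraic with $\tp(a/B)$. Both are connected, and they are well defined up to isogeny by \cite[Corollary 2.13 and Fact 3.6]{EJ}. If $q$ is internal, we can take $b_0=b$. If $\tp(a/Ab)$ is internal, $L$ is the identity component of its binding group.

\subsection{Splitting and complements}\label{sub: compl}

\begin{definition}
Let $H\leq K\leq G$ be connected algebraic groups. A \emph{complement to $K$ over $H$} is a connected subgroup $M\leq G$ such that
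\[(M\cap K)^\circ=H\qquad\text{and}\qquad \dim M+\dim K=\dim G+\dim H.\]
\end{definition}

Given the first equality, the second says that $KM$ is dense in $G$. If $K$ or $M$ is normal, it says that $KM=G$. If $H,K,G$ are defined over $k$ and a complement exists, then one exists over $k$. Indeed, the two equalities are conditions on the dimensions of $M$, $M\cap K$ and $M\cap H$, so we can specialize the parameters of $M$ to $k\preceq\calC$ and take the identity component.

\begin{theorem}\label{thm: criterion}
Suppose that $p$ is $\calC$-internal and weakly $\calC$-orthogonal, and let $(G,P)$ be a Galois torsor with $a\in D$. Then $f$ almost splits if and only if $G_b^\circ$ has a complement over $G_a^\circ$.
\end{theorem}

\begin{proof}
By \eqref{eq: conj}, the condition does not depend on $u$. By Fact \ref{fact: basic}(d) we may assume $\calC_{au}=k$, so that $G_a$ and $G_b$ are defined over $k$. If $x\in D\cap\acl(Aa)$, the realizations of $\tp(x/A)$ form one $\Gamma$-orbit, whence
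\begin{equation}\label{eq: rank}
\mathrm{U}(x/A)=\dim G-\dim G_x.
\end{equation}

Let $r$ witness almost splitting. By Lemma \ref{lem: torsor}(b), we may assume $r\in D$. As $a$ and $br$ are interalgebraic, $(G_r\cap G_b)^\circ=G_a^\circ$. As $r\ind_Ab$, we have $\mathrm{U}(a/A)=\mathrm{U}(b/A)+\mathrm{U}(r/A)$. By \eqref{eq: rank}, $G_r^\circ$ is a complement.

Conversely, let $M$ be a complement defined over $k$, and put $r=uM\in\dcl(Au)$. The stabilizers of $a$ and $br$ are commensurable, so these tuples are interalgebraic over $A\calC$. By Fact \ref{fact: basic}(b), they are interalgebraic over $A$. Now \eqref{eq: rank} gives $\mathrm{U}(br/A)=\mathrm{U}(b/A)+\mathrm{U}(r/A)$, so $r\ind_Ab$.
\end{proof}

Complements need not be normal: a maximal torus of $\mathrm{PGL}_2$ has a Borel subgroup in general position as a complement over the trivial group. Our counterexamples will have to exclude these as well. For the positive results, normal complements suffice, and they apply without the hypotheses of Theorem \ref{thm: criterion}.

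Assume that $f$ is uniformly almost $\calC$-internal. Take $a_0,b_0$ as in Lemma \ref{lem: reduction}, a Galois torsor $(G,P)$ with $a_0,b_0\in D$, and $u\in P$ with $\calC_{Bu}=\calC_B$. Define:
\begin{itemize}
\item $K=\rho_u(\Gamma_B)$, which equals $G_{b_0}^\circ$ by Lemma \ref{lem: K},
\item $N$, the identity component of the kernel of the action of $G$ on $\tp(b_0/A)$,
\item $J$, the identity component of the kernel of the action of $K$ on $\tp(a_0/B)$.
\end{itemize}
We call $(G,K,N,J)$ the \emph{Galois data} of $f$. We have $N\leq K$, and $G/N$ and $K/J$ are isogenous to $Q$ and $L$ respectively. All these subgroups are invariant under automorphisms fixing $Bu$, so they are defined over $\calC_B$. They do not change if $u$ is replaced by another element of $uK$.

\begin{proposition}\label{prop: normal}
Suppose that $K$ has a complement $M$ over $J$ that is normal in $G$ and defined over $k$. Assume one of the following:
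\begin{enumerate}[(i)]
\item $q$ is weakly $\calC$-orthogonal,
\item $G/M$ has countably many conjugacy classes of connected subgroups.
\end{enumerate}
Then $f$ almost splits.
\end{proposition}

\begin{proof}
Moving $u$ inside the $B$-definable set $uK$, we may assume $\calC_{au}=\calC_a$. The groups $S=(K\cap G_{a_0})^\circ$ and $S'=SM$ are then defined over $\calC_a$. Since $K\cap S'=S(K\cap M)$ and $J\leq S$, we have $(K\cap S')^\circ=S$.

In case (ii) we can arrange that $S'$ is defined over $k$. The conjugacy class of $S'/M$ is a definable family whose code has countably many conjugates over $k$. So this code is in $k$, and the family has a member defined over $k$. As $K$ maps onto $G/M$ and $\calC_a$ is algebraically closed, there is $g\in K(\calC_a)$ with $g^{-1}S'g$ defined over $k$. We replace $u$ by $ug$, which preserves $\calC_{au}=\calC_a$.

Let $v=uM$ and $w=uS'$. Let $c$ be a transcendence basis of $\calC_a$ over $\calC_B$. It is finite because $\tp(a/B)$ has finite rank. We show that $r=(w,c)$ witnesses almost splitting. Its type over $A$ is internal, since $r\in D$.

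The stabilizers of $a_0$ and $w$ in $K$ are commensurable, so $a$ and $w$ are interalgebraic over $B\calC$. As $w\in\acl(Aau)$, we have $\calC_{aw}=\calC_a$. By Fact \ref{fact: basic}(b), $a$ and $w$ are interalgebraic over $B\calC_a$. Hence $\acl(Aa)=\acl(Abr)$.

Since $KM=G$, the group $\Gamma_B$ is transitive on the $A$-definable set $P/M$. So $\tp(v/A)$ has a unique extension to $B\calC$, and $v\ind_AB\calC$. Also $c\ind_AB$, because $c$ is algebraically independent over $\calC_B$. Therefore $vc\ind_AB$, and it remains to check that $w\in\acl(Avc)$. Note that $w=(uM)S'$. In case (ii), $S'$ is defined over $k$. In case (i), $\calC_B=k$, so $S'$ is defined over $\calC_a\subseteq\acl(Ac)$.
\end{proof}

\subsection{Existence of normal complements}

The next two propositions concern connected algebraic groups over an algebraically closed field. We are given $N\leq K\leq G$ with $N$ normal in $G$, and $J$ normal in $K$. We put $Q=G/N$ and $L=K/J$.

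\begin{proposition}\label{prop: reductive}
Assume that $R_u(L)=1$ and that \textup{(S2)} and \textup{(S4)} hold. If the characteristic is positive, assume that $L$ is commutative. Then $K$ has a complement over $J$ that is normal in $G$.
\end{proposition}

\begin{proof}
There is an isogeny $L\to L_0\times\Sigma_1\times\dots\times\Sigma_n$, where $L_0=L/[L,L]$ is semi-abelian and the $\Sigma_i$ are adjoint simple. Let $\varphi_0,\dots,\varphi_n$ be the induced maps from $K$ onto the factors. We show that $\varphi_1,\dots,\varphi_n$ extend to $G$, and that $\varphi_0$ does after composition with an isogeny. The product $\psi$ of these extensions then satisfies $\psi(K)=\psi(G)$ and $(K\cap\ker\psi)^\circ=J$, so $(\ker\psi)^\circ$ is the required complement.

\emph{The simple factors.} Fix $i\geq1$. Let $\pi_j:G\to\Sigma'_j$ be the projections onto the simple factors of $G$. The intersection of their kernels is solvable. As $\Sigma_i$ is simple as an abstract group, each $\varphi_i(K\cap\ker\pi_j)$ is trivial or equal to $\Sigma_i$. If two normal subgroups of $K$ map onto $\Sigma_i$, so does their commutator, and hence their intersection. Since $\Sigma_i$ is not solvable, there is $j$ with $\varphi_i(K\cap\ker\pi_j)=1$. So $\varphi_i$ factors through $\pi_j(K)$.

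If $\pi_j(K)=\Sigma'_j$, then $\varphi_i$ extends to $G$ through $\pi_j$. Otherwise $\pi_j(N)$ is a proper normal subgroup of $\Sigma'_j$, hence trivial, and $\Sigma'_j$ is a simple factor of $Q$. By Levi's theorem, its proper subgroup $\pi_j(K)$ contains a subgroup isogenous to $\Sigma_i$. This contradicts (S4).

\emph{The semi-abelian factor.} Let $E=G_{\aff}$ if $L_0$ is an abelian variety, and $E=[G,G]R_u(G)$ otherwise. Then $\overline G=G/E$ is semi-abelian. Let $\overline K$ be the image of $K$ in it. We claim that $\varphi_0(K\cap E)$ is finite, and that there is $T\leq\overline G$ with $\overline KT=\overline G$ and $\overline K\cap T$ finite.

In the first case, this follows from linearity of $K\cap E$ and Fact \ref{fact: groups}(b). In the second case $Z(L)$ contains $G_m$, so $Q$ is linear and solvable. The last term $G^\infty$ of the derived series of $G$ thus lies in $N\leq K$. The derived group of $G/R_u(G)$ is semisimple, so $E=G^\infty R_u(G)$, and
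\[K\cap E=G^\infty\,(K\cap R_u(G)).\]
The first factor is perfect and the second is unipotent, so the image in $L_0$ is finite. Next, $\overline G/\overline K$ is a quotient of $Q$, hence linear, and the torus $\overline G_{\aff}$ maps onto it. Take for $T$ a subtorus mapping onto it with finite kernel. This proves the claim.

Let $K_1$ be the kernel of the surjection $K\to\overline G/T$. It contains $K\cap E$ with finite index, so $\varphi_0(K_1)$ is finite. The composition $G\to\overline G/T\cong K/K_1\to L_0/\varphi_0(K_1)$ is the desired extension.
\end{proof}

\begin{proposition}\label{prop: antiaffine}
In characteristic zero, assume that $K=N$, that $Q$ is anti-affine, and that \textup{(S2)} and \textup{(S3)} hold. Then $K$ has a complement over $J$ that is normal in $G$.
\end{proposition}

\begin{proof}
If $Q$ is trivial, take $J$. Otherwise $Q$ is not linear, so $Z(L)$ contains no $G_m$. The central subgroup $W=G_{\ant}$ maps onto $Q$, so $G=KW$ and $J$ is normal in $G$. We may therefore assume $J=1$ and $K=L$. It is enough to find a connected $M\leq W$ such that $M\to Q$ is an isogeny.

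The group $E=(W\cap L)^\circ$ lies in $Z(L)$, so $V=E_{\aff}$ is a vector group. Apply Fact \ref{fact: groups}(b) to $E/V\leq W/V$. We obtain a connected $W_1$ with $V\leq W_1\leq W$ such that $W_1/V\to Q$ is an isogeny. If $V$ is trivial, take $M=W_1$. Otherwise the equality in (S3) holds for $Q$, and hence for the anti-affine group $W_1/V$. By \eqref{eq: ext}, $\Ext(W_1/V,V)=0$. So $W_1=V\times M$ for some $M$, which is as required.
\end{proof}

\begin{proof}[Proof of the positive statements in Theorems \ref{thm: A}, \ref{thm: B} and \ref{thm: C}]
Let $f$ be uniformly almost $\calC$-internal, with Galois data $(G,K,N,J)$.

In Theorem \ref{thm: A} we have $\calC_B=k$, so the data are defined over $k$, and we apply the two propositions over that field. If $R_u(L)=1$, Proposition \ref{prop: reductive} applies. Otherwise $Q$ is anti-affine by (S1), hence commutative. It acts faithfully and transitively on $\tp(b_0/A)$, hence freely. So $K=N$, and Proposition \ref{prop: antiaffine} applies. Either way, Proposition \ref{prop: normal}(i) shows that $f$ almost splits.

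In Theorems \ref{thm: B} and \ref{thm: C}, Proposition \ref{prop: reductive} over $\calC$ gives a normal complement $M$. The group $G/M\cong K/(K\cap M)$ is isogenous to $L$, so $M\geq R_u(G)$. Since $G/R_u(G)$ has countably many connected normal subgroups, $M$ has countably many conjugates over $k$, and so it is defined over $k$. Condition (ii) of Proposition \ref{prop: normal} holds, by Proposition \ref{prop: moduli}(a) for Theorem \ref{thm: B}, and because $G/M$ is semi-abelian for Theorem \ref{thm: C}. So $f$ almost splits.
\end{proof}

\section{Fibrations in differentially closed fields}\label{sec: dcf}

\subsection{Realizing Galois data}

From now on $\calU\models\mathrm{DCF}_0$ and $\calC$ is its field of constants. The role of $A$ is played by an algebraically closed differential field $F$. We need Kolchin's solution of the inverse problem \cite{Ko} in the following form.

\begin{lemma}\label{lem: inverse}
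Let $G$ be a connected algebraic group over a small algebraically closed field $k\subset\calC$. There is a Galois torsor $(G,P)$ over some $F$ with $F\cap\calC=k$.
\end{lemma}

\begin{proof}
Let $u$ be generic over $k$ in the connected definable group $G(\calU)$. The field $k\langle u\rangle^{\mathrm{alg}}$ is algebraic over a purely differentially transcendental extension of $k$, so its field of constants is $k$. Let $e$ be a code for $P=uG(\calC)$, and put $F=\acl(ke)$. For $g\in G(\calC)$, the point $ug$ is again generic over $k$. It is thus the image of $u$ under an automorphism fixing $\calC$, and this automorphism fixes $e$. As in Lemma \ref{lem: K}, the $g$ obtained from automorphisms fixing $F\cup\calC$ form a closed subgroup of small index, which must be $G(\calC)$.
\end{proof}

Let $H\leq K\leq G$ be connected groups over $k$, and take $P$ as in the lemma. The set $P/H$ isolates an internal, weakly $\calC$-orthogonal type. Let $b=uK$ and $B=\acl(Fb)$. By Lemma \ref{lem: K}, $\Gamma_B$ is transitive on the fiber of $P/H\to P/K$ above $b$, so this fiber is stationary. We obtain a fibration with base group $G/\core_G(K)$ and fiber group $K/\core_K(H)$. By Theorem \ref{thm: criterion}, it almost splits if and only if $K$ has a complement over $H$.

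\subsection{Non-splitting over a weakly orthogonal base}

\begin{proof}[Proof of the converse in Theorem \ref{thm: A}]
Work over an uncountable algebraically closed field $k$ over which $Q$ and $L$ are defined. We must find connected $H\leq K\leq G$, with $G/\core_G(K)$ isogenous to $Q$ and $K/\core_K(H)$ isogenous to $L$, such that $K$ has no complement over $H$. If one of (S1)--(S4) fails, we are in one of the four cases below. In each of them, $M$ denotes a hypothetical complement.

\medskip
\noindent\emph{Case 1: $R_u(L)\neq1$ and $Q$ is not anti-affine.}
Let $V$ be the center of $R_u(L)$, a non-zero vector group on which $L$ acts linearly. The group $Q$ has a non-trivial linear representation. Adding a trivial summand, we get a representation $W$ on which $Q$ does not act by scalars. Choose a linear form $\lambda$ on $W$ whose kernel is not $Q$-stable. Put
\[G=(W\otimes V)\rtimes(Q\times L),\qquad K=(W\otimes V)\rtimes L.\]
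Let $H$ be the kernel of the surjective homomorphism $K\to L$ sending $(x,l)$ to $(\lambda\otimes\mathrm{id})(x)\cdot l$. As a variety $H\cong W\otimes V$, so $H$ is connected. We have $G/K\cong Q$ and $K/H\cong L$.

Since $K$ is normal, $G=KM$ and $M$ normalizes $H=(M\cap K)^\circ$. So $H$ is normal in $G$. But $H\cap(W\otimes V)=(\ker\lambda)\otimes V$ is not $Q$-stable, a contradiction.

\medskip
\noindent\emph{Case 2: $Z(L)$ contains $G_m$, and $Q$ is linear but not solvable.}
Choose a connected almost simple subgroup $\Sigma\leq Q$, a one-dimensional torus $T\leq\Sigma$, and an embedding $\chi:T\to Z(L)$. Put $G=Q\times L$ and $K=T\times L$, and let $H$ be the graph of $\chi$. The group $\core_Q(T)$ is a proper normal subgroup of $\Sigma$, so it is finite. Moreover $K/H\cong L$.

Here $\dim M=\dim Q$ and $(M\cap L)^\circ\leq H\cap L=1$, so $M\to Q$ is an isogeny. The identity component of the preimage of $\Sigma$ in $M$ is thus almost simple, and it contains $H$. Its projection to $L$ is a semisimple group with the infinite central subgroup $\chi(T)$, which is impossible.

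\medskip
\noindent\emph{Case 3: $Z(L)$ contains a subgroup $E$ such that either $E\cong G_m$ and $Q$ is not linear, or $E\cong G_a$ and $Q$ is anti-affine with $\Ext(Q,G_a)\neq0$.}
As in \cite[Theorem C]{EJ}, we use an extension class of infinite order. Let $X=Q/Q_{\aff}$ and consider the natural maps
\[\Ext(X,E)\longrightarrow\Ext(Q_{\ant},E)\longrightarrow\Ext(Q_{\ant},Z(L)).\]
The image of the first map has infinite rank. For $E=G_a$, it is a non-zero $k$-vector space by \eqref{eq: ext}. For $E=G_m$, the source is uncountable with countable torsion, while the kernel is a quotient of the finitely generated character group of $Q_{\ant}\cap Q_{\aff}$. The kernel of the second map is a quotient of $\Hom(Q_{\ant},Z(L)/E)$, which is finitely generated by Fact \ref{fact: groups}(c). So some $\xi\in\Ext(X,E)$ has an image $\xi'\in\Ext(Q_{\ant},Z(L))$ of infinite order.

Let $\widetilde Q$ be the central extension of $Q$ by $E$ obtained by pulling back $\xi$. Put $G=(L\times\widetilde Q)/E$, with $E$ embedded antidiagonally, and let $K=L$ and $H=1$. Then $G/K\cong Q$. The elements of $G$ that lie above $Q_{\ant}$ and centralize $L$ form an extension $G'$ of $Q_{\ant}$ by $Z(L)$, whose class is $\xi'$.

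The map $M\to Q$ is an isogeny, and therefore so is $M_{\ant}\to Q_{\ant}$. Let $\Phi$ be the kernel of the latter. As $M_{\ant}\leq G_{\ant}$ is central in $G$, it lies in $G'$. Hence $\xi'$ vanishes in $\Ext(M_{\ant},Z(L))$, so it comes from the torsion group $\Hom(\Phi,Z(L))$. This is a contradiction.

\medskip
\noindent\emph{Case 4: \textup{(S1)} holds and \textup{(S4)} fails.}
Then $Q$ is not commutative, so $R_u(L)=1$. By Levi's theorem, there are connected almost simple groups $\Sigma\lneq\Sigma'\leq Q$ such that $L$ is isogenous to $\Sigma\times L_1$ for some connected $L_1$. Put $G=Q\times L_1$ and $K=\Sigma\times L_1$, and let $H$ be a Borel subgroup of $\Sigma$. Both $\core_Q(\Sigma)$ and $\core_K(H)$ are finite, being proper normal subgroups of $\Sigma'$ and $\Sigma$ respectively.

Let $M_1$ be the projection of $M$ to $Q$. As $M\cap L_1$ is finite, $\dim M_1=\dim M$, so $\dim Q/M_1=\dim\Sigma/H$. Since $KM$ is dense in $G$, the $\Sigma$-orbit of the base point is dense in $Q/M_1$. The stabilizer of that point contains $H$, so the orbit is complete, and it is all of $Q/M_1$. Comparing dimensions gives $Q/M_1\cong\Sigma/H$.

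Thus $\Sigma'$ acts on $\Sigma/H$ non-trivially, hence with finite kernel. But the connected automorphism group of the full flag variety $\Sigma/H$ is the adjoint group of $\Sigma$ \cite{De}. This contradicts $\dim\Sigma<\dim\Sigma'$.
\end{proof}

\subsection{Non-splitting over a base with new constants}

Without weak orthogonality, the stabilizer of a point in the fiber can vary with a constant coming from the base.

\begin{lemma}\label{lem: family}
Let $Q$ and $G_0$ be connected algebraic groups over $k$. Let $(H_c)$ be a $k$-definable family of connected subgroups of $G_0$, indexed by an irreducible variety, whose members at two independent generic points are not conjugate. Then there is a fibration $f:p\to q$, with $p$ internal to $\calC$, that does not almost split. Its base group is $Q$, and its fiber group is $G_0/\core_{G_0}(H_c)$ for $c$ generic.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem: inverse} to $G=Q\times G_0$. Take $u\in P$ and a parameter $c$ in $\calC$ that is generic over $k$. Let $b=(uG_0,c)$ and $a=(b,uH_c)$, and let $f:\tp(a/F)\to\tp(b/F)$ be the projection. Then $a\in D$, $G_b=G_0$ and $G_a=H_c$. By Lemma \ref{lem: K}, $\Gamma_B$ acts transitively on the fiber, through $G_0$. So $f$ is a fibration with the stated groups.

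Suppose that $r$ witnesses almost splitting. By Lemma \ref{lem: torsor}(b) we may assume $r\in D$, and then $(G_r^u\cap G_0)^\circ=H_c$. Choose an automorphism $\tau$ fixing $Fr$ with $\tau(c)\ind_{Fr}c$. As $c\ind_Fr$, the points $c$ and $\tau(c)$ are independent generics over $k$. By \eqref{eq: conj}, the group $H_{\tau(c)}=(G_r^{\tau(u)}\cap G_0)^\circ$ is conjugate to $H_c$ in $G$, hence in $G_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm: B}]
If (S2) or (S4) fails, Theorem \ref{thm: A} provides the example. Suppose that (S5) fails.

If $R_u(L)=1$, apply Lemma \ref{lem: family} to $G_0=L$ and the family of Proposition \ref{prop: moduli}(b). The core of $H_c$ is a normal unipotent subgroup of $L$, so it is trivial.

If $R_u(L)\neq1$, let $V$ be its center and $G_0=V\rtimes L$. For $c\in\calC$, let $H_c$ be the kernel of the homomorphism $G_0\to L$ sending $(v,l)$ to $(cv)\cdot l$. These subgroups are connected, normal and pairwise distinct, and $G_0/H_c\cong L$. So Lemma \ref{lem: family} applies again.
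\end{proof}

\subsection{Splitting by a gauge transformation}

We return to equation \eqref{eq: log}. For $L=G_m$, the conclusion below corresponds to the product-splitting of \cite{Jin,JM,EJ}.

\begin{theorem}\label{thm: gauge}
Suppose that $F$ and $B=F\langle b\rangle^{\mathrm{alg}}$ have the same field of constants $k$. Let $L$ be a connected algebraic group over $k$, and let $x$ solve an equation \eqref{eq: log} whose Galois group over $B$ is $L$. Let $f:\tp(x,b/F)\to\tp(b/F)$ be the projection, with base group $Q$, and assume that $(Q,L)$ satisfies \textup{(S1)--(S4)}. Then $f$ is uniformly almost $\calC$-internal if and only if $x=gy$ for some $g\in L(B)$ and $y\in L(\calU)$ with $\dl(y)\in\Lie(L)(F)$.
\end{theorem}

\begin{proof}
Suppose that $x=gy$. Take $e\ind_Fxb$ with $\dl(e)=\dl(y)$. Then $x\in geL(\calC)$, so $e$ witnesses uniform almost internality.

For the converse, take $a_0$, $u$ and the Galois data of $f$ as in Subsection \ref{sub: compl}. The proof of Theorem \ref{thm: A} gives a normal complement $M$ over $k$. All solutions of \eqref{eq: log} have the same type over $B$. So, after moving $(x,a_0)$ over $B$, we may assume $\calC_{Bux}=k$. As in Lemma \ref{lem: K}, the set
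\[\Delta=\{(\rho_u(\sigma),x^{-1}\sigma(x)):\sigma\in\Gamma_B\}\]
is then a subgroup of $K\times L$ defined over $k$. It projects onto both factors. Since $x\in\acl(Ba_0)$, the elements of $\Delta$ above $J$ project onto a finite subgroup of $L$. The same is then true above $K\cap M$, and we call this finite normal subgroup $\Phi$. With $L'=L/\Phi$, the group $\Delta$ induces a homomorphism
\[\psi:G\to G/M\cong K/(K\cap M)\to L'\]
over $k$. The image $x'$ of $x$ in $L'(\calU)$ satisfies $\sigma(x')=x'\psi(\rho_u(\sigma))$ for $\sigma\in\Gamma_B$.

The quotient of $P\times L'(\calU)$ by the relations $(vh,l)\sim(v,\psi(h)l)$, for $h\in G$, is an $F$-definable principal homogeneous space for $L'(\calU)$. By a theorem of Kolchin, such a space has a point over the algebraically closed field $F$ (see \cite{Pi}). Write this point as the class of $(u,y'^{-1})$. Then $y'\in\dcl(Fu)$, and $\sigma(y')=y'\psi(\rho_u(\sigma))$ for all $\sigma\in\Gamma$.

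It follows that $\Gamma$ fixes $\dl(y')$ and that $\Gamma_B$ fixes $x'y'^{-1}$. By Fact \ref{fact: basic}, $\dl(y')\in\Lie(L')(F)$ and $x'y'^{-1}\in L'(B)$. Lift the latter to $g\in L(B)$, and put $y=g^{-1}x$, which maps to $y'$. The isogeny $L\to L'$ identifies the Lie algebras and commutes with $\dl$, so $\dl(y)\in\Lie(L)(F)$.
\end{proof}

\end{document}
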